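# Spatial point processes intensity estimation with exponentially many covariates

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies sparse log-linear intensity models for dependent spatial point processes when the number $p$ of covariates far exceeds the expected number $\mu$ of points. We introduce a dependence coefficient $K$, which for log Gaussian Cox, Poisson cluster and determinantal processes is an explicit integral of the pair correlation function. With no mixing condition and no moment beyond the second, the lasso estimates $s$ nonzero coefficients with squared error of order $Ks\log(ep/s)/\mu$, and we give a matching minimax lower bound. We then prove a central limit theorem for exponentially many linear statistics. It yields simultaneous confidence intervals for all coefficients, exact covariate selection and a data-driven tuning parameter, with no model for the interaction between points.

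## 1. Introduction

A spatial point pattern records where trees, disease cases or accidents occur, and it usually comes with maps of covariates $z(u)\in\mathbb R^p$. The intensity of the process on a window $D$ is most often related to these maps by the model
$$\rho(u;\beta)=\exp\{\beta^\top z(u)\}.\tag{1.1}$$
Once interactions and transforms of the maps are included, $p$ can easily exceed the number of points.

The Poisson score is unbiased for every point process with intensity (1.1) (Waagepetersen, 2007). One can therefore penalize the Poisson likelihood without modelling the interaction, as in Thurman et al. (2015) and Yue and Loh (2015). Choiruddin, Coeurjolly and Letué (2017), hereafter CCL, proved consistency, sparsity and asymptotic normality for general penalties, with $p$ fixed and under strong mixing. They left open the case where $p$ is much larger than the sample size, inference after selection, and a better choice of the tuning parameter.

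Later work lets $p$ grow slowly. Choiruddin et al. (2023) and Coeurjolly et al. (2023) obtain the squared error rate $p/\mu$ when $p^4/\mu\to0$, where $\mu$ is the expected number of points. Cheng et al. (2023) treat gridded counts from a Cox process in high dimension. Their rates involve a concentration sequence which takes the classical value under a Bernstein-type bound, and their confidence intervals are conservative and not simultaneous.

The obstacle is probabilistic. For independent data, the dependence on $\log p$ comes from exponential inequalities. For point processes in time, martingale inequalities play this role (Hansen et al., 2015). But space has no time ordering, and the counts of a log Gaussian Cox process have no exponential moment.

In this paper we replace exponential inequalities by a comparison of the process with its Palm version, and we answer the three questions of CCL.

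1. One coefficient $K$ controls the maximum of any number of linear statistics (Theorem 1). For the standard models, $K$ is determined by the first two moments.
2. The lasso has squared error of order $Ks\log(ep/s)/\mu$ (Theorem 2). This rate is minimax, including the factor $K$. For general Cox processes, second-order conditions do not even give consistency when $p=|D|$ (Theorem 3).
3. A central limit theorem holds over rectangles in exponentially high dimension. For log Gaussian Cox and Neyman–Scott processes it needs only $\log^7p=o(|D|)$ (Theorem 4).
4. A bias-corrected lasso gives simultaneous confidence intervals with asymptotically exact coverage. It also gives exact selection, and the same bootstrap calibrates the penalty (Theorem 5).

We build on several known ideas. Theorem 1 is an inequality of Nemirovski type; see Dümbgen et al. (2010) for independent vectors and Dedecker and Merlevède (2015) for dependent sequences. Palm couplings are used in Stein's method by Barbour and Brown (1992) and Chen et al. (2021). The deterministic part of the lasso analysis follows Bickel et al. (2009) and Bellec et al. (2018), and the lower bound is modelled on Raskutti et al. (2011). The smoothing in Theorem 4 is that of Chernozhukov et al. (2013, 2017). Dependent versions of their theorem are given by Chang et al. (2024) for time series and by Kurisu et al. (2024) for mixing random fields.

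Section 2 introduces $K$ and the models, and Section 3 the estimators. Section 4 states and discusses the results, and Section 5 concludes. All proofs are in Appendices A–F.

## 2. Spatial point processes

### 2.1 Moments and Palm distributions

Let $D\subset\mathbb R^d$ be a bounded Borel set of volume $n=|D|$. Integrals are over $D$ unless indicated. Let $X$ be a simple point process on $D$, identified with its counting measure, and let $N(B)$ be the number of its points in $B$. We write $\rho=\rho^{(1)}$ for the intensity, $\rho^{(k)}$ for the product densities and $\mu=\int\rho>0$. We always assume that $\rho^{(2)}$ exists and is integrable. With $g$ the pair correlation function, put
$$\gamma(u,v)=\rho^{(2)}(u,v)-\rho(u)\rho(v)=\rho(u)\rho(v)\{g(u,v)-1\}.$$

For $\mathbf u=(u_1,\dots,u_k)$, the reduced Palm process $X^!_{\mathbf u}$ is defined by
$$\mathbb E\sum^{\ne}_{u_1,\dots,u_k\in X}F(\mathbf u,X-\delta_{u_1}-\dots-\delta_{u_k})=\int \mathbb EF(\mathbf u,X^!_{\mathbf u})\,\rho^{(k)}(\mathbf u)\,d\mathbf u.\tag{2.1}$$
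Its intensity is $\rho^{(k+1)}(\mathbf u,\cdot)/\rho^{(k)}(\mathbf u)$. For a bounded scalar or vector function $f$, let
$$S(f)=\sum_{u\in X}f(u)-\int f\rho,\qquad\text{so that}\qquad \operatorname{Var}S(f)=\int ff^\top\rho+\iint f(u)f(v)^\top\gamma(u,v)\,du\,dv.\tag{2.2}$$

### 2.2 A dependence coefficient

A function $F$ of finite configurations is *$A$-Lipschitz* if $|F(x+\delta_v)-F(x)|\le A$ for all $x$ and $v$. For two point processes and $B\subset D$, let
$$d_B(X,X')=\sup\{|\mathbb EF(X\cap B)-\mathbb EF(X'\cap B)|:F\text{ is 1-Lipschitz}\}.$$
We define
$$K=\frac1\mu\sup_F\Big|\mathbb E\sum_{u\in X}F(u,X)-\int\mathbb EF(u,X)\rho(u)\,du\Big|,\tag{2.3}$$
where $F$ is measurable, $F(u,\emptyset)=0$ and each $F(u,\cdot)$ is 1-Lipschitz. Then
$$1+\frac1\mu\iint|\gamma|\ \le\ K\ \le\ 1+\frac1\mu\int d_D(X^!_u,X)\rho(u)\,du.\tag{2.4}$$
The upper bound follows from (2.1). For the lower bound, take $F(u,x)=\sum_{v\in x}\sigma(u,v)$, with $\sigma(u,u)=1$ and $\sigma=\operatorname{sign}\gamma$ off the diagonal.

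### 2.3 Models

A *Poisson cluster process* is the superposition of the points of a Poisson process whose elements are finite configurations. An example is the *Neyman–Scott process*, the Cox process driven by $\rho(u)\kappa^{-1}\sum_yk(u-y)$. Here $k$ is a probability density and $y$ runs over a stationary Poisson process of intensity $\kappa$.

A *log Gaussian Cox process* is driven by $\Lambda(u)=\rho(u)\exp\{Y(u)-c(u,u)/2\}$, where $Y$ is a measurable centred Gaussian field with bounded covariance $c$. No stationarity is assumed.

A *determinantal process* has $\rho^{(k)}(\mathbf u)=\det\{J(u_i,u_j)\}$ for a Hermitian trace-class kernel $J$ with spectrum in $[0,1]$.

**Proposition 1.** *Let $X$ belong to one of these three classes. Let $k\in\{1,2\}$ be such that $\rho^{(k+1)}$ exists. For almost all $\mathbf u\in D^k$ and all Borel sets $B\subset D$,*
$$\rho^{(k)}(\mathbf u)\,d_B(X^!_{\mathbf u},X)\le\int_B\big|\rho^{(k+1)}(\mathbf u,v)-\rho^{(k)}(\mathbf u)\rho(v)\big|\,dv.$$
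*Consequently $K=1+\mu^{-1}\iint|\gamma|$.*

Thus $K\le2$ for determinantal processes, and $K\le1+\sup_u\int\rho(v)|e^{c(u,v)}-1|\,dv$ for log Gaussian Cox processes. For Poisson cluster processes $K=\operatorname{Var}N(D)/\mu$, which is at most $1+\sup\rho/\kappa$ in the Neyman–Scott case.

## 3. Regularization techniques

### 3.1 Methodology

Let $w$ be a deterministic weight surface. The weighted Poisson log-likelihood of Guan and Shen (2010) is
$$\ell(w;\beta)=\sum_{u\in X}w(u)\beta^\top z(u)-\int w(u)\rho(u;\beta)\,du.$$
The lasso $\hat\beta(\lambda)$ maximizes
$$Q(w;\beta)=\ell(w;\beta)-\mu\lambda\|\beta\|_1.$$
Only the product $\mu\lambda$ has to be chosen, so $\mu$ need not be known.

### 3.2 Bias correction

Put $L=\log(pn)$. Let $\hat\beta$ be the pilot lasso with $\mu\lambda=\sqrt n\,L$, and let $\hat\rho=\rho(\cdot;\hat\beta)$. Using the covariates alone, choose bounded functions $h=(h_1,\dots,h_p)^\top$ such that
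$$\max_{j,k}\Big|\frac1n\int h_jz_k-\mathbb I(j=k)\Big|\le\eta\tag{3.1}$$
for a small $\eta$. For pixel covariates this is a linear feasibility problem. The corrected estimator is
$$\tilde\beta=\hat\beta+\frac1n\Big\{\sum_{u\in X}\frac{h(u)}{\hat\rho(u)}-\int h\Big\}.\tag{3.2}$$
This adapts the corrections of Zhang and Zhang (2014), van de Geer et al. (2014) and Javanmard and Montanari (2014). Dividing by $\hat\rho$ is what makes (3.1) free of $\beta$. Guo et al. (2021) use the same device in logistic regression.

### 3.3 Covariance estimation and tuning parameter

Cut $D$ into blocks $B$ by a cubic grid of side $r\ge1$. Write $B\sim B'$ if the two cubes are equal or touch. Given vectors $T=(T_B)$, let $V(T)$ be a positive semidefinite matrix nearest to
$$\frac1n\sum_{B\sim B'}T_BT_{B'}^\top$$
in the entrywise maximum norm, a projection borrowed from Datta and Zou (2017). We set
$$\begin{aligned}\hat\Sigma&=V(T)&&\text{with } T_B=\sum_{u\in X\cap B}\frac{h(u)}{\hat\rho(u)}-\int_Bh,\\ \hat\Sigma'&=V(T')&&\text{with } T'_B=\sum_{u\in X\cap B}w(u)z(u)-\int_Bwz\hat\rho.\end{aligned}$$

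Fix $\alpha\in(0,1)$ and put $\hat\sigma_j^2=\hat\Sigma_{jj}$. Given the data, draw $\hat G\sim\mathcal N(0,\hat\Sigma)$ and $\hat G'\sim\mathcal N(0,\hat\Sigma')$. For a set $I$ of indices, let $\hat q_I$ be the conditional $(1-\alpha)$-quantile of $\max_{j\in I}|\hat G_j|/\hat\sigma_j$. Let $\hat q'$ be that of $\|\hat G'\|_\infty$. The data-driven penalty is $\mu\hat\lambda=2\sqrt n\,\hat q'$.

## 4. Finite-sample and asymptotic theory

### 4.1 Notation and conditions

For a matrix, $\|\cdot\|_\infty$ is the largest absolute entry. For $x\in\mathbb R^p$, $\|x\|_{(s)}^2$ is the sum of the $s$ largest $x_j^2$. Let
$$R(v)=\frac1\mu\int w\rho\,\big(e^{v^\top z}-1-v^\top z\big).$$
When $w=1$, $\mu R(v)$ is the Kullback–Leibler divergence between the Poisson processes with intensities $\rho$ and $\rho e^{v^\top z}$. The finite-sample results use two deterministic conditions.

- **(C.1)** $\rho=\rho(\cdot;\beta_0)$, where the support $I_0$ of $\beta_0$ has at most $s$ elements and $1\le s\le p$. Moreover $|z_j|\le1$ and $0\le w\le1$.
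- **(C.2)** There are $\nu,\tau>0$ such that $R(v)\ge\nu\|v\|_2^2$ whenever $\|v\|_1\le5\sqrt s\|v\|_2$ and $\|v\|_2\le\tau$.

For inference we let $n\to\infty$. Everything may vary with $n$ except $d$, $\alpha$ and the positive constants $a,c_0,C_0$ below. The letter $C$ denotes a constant depending only on these. We write $b(u,t)$ for the open ball with centre $u$ and radius $t$.

- **(C.3)** $\rho\ge c_0$, $w\ge c_0$, and $\rho^{(k)}\le C_0$ for $k=1,2,3$.
- **(C.4)** For almost all $u,v$ and all $t\ge0$,
$$\rho(u)\,d_{D\setminus b(u,t)}(X^!_u,X)\le C_0(1+t)^{-a},\qquad\rho^{(2)}(u,v)\,d_D(X^!_{u,v},X)\le C_0.$$
- **(C.5)** $\operatorname{Var}S(f)\ge c_0\int f^2$ for every bounded scalar $f$.
- **(C.6)** $|h_j|\le C_0$ and (3.1) holds with $\eta\le C_0L/\sqrt n$. In (C.2), $\nu\ge c_0$ and $\tau\ge c_0/\sqrt s$.
- **(C.7)** $L^2/r^a\to0$, $\;r^{4d}L^7/n\to0$ and $r^{2d}s^2L^6/n\to0$.

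### 4.2 Main results

The first theorem is the basic tool.

**Theorem 1.** *Let $f=(f_1,\dots,f_p)^\top$ with $|f_j|\le1$. For every $1\le s\le p$,*
$$\mathbb E\|S(f)\|_{(s)}^2\le2e\,K\mu\,s\log(ep/s).$$
*In particular, $\mathbb E\max_jS(f_j)^2\le2eK\mu\log(ep)$.*

**Theorem 2.** *Assume (C.1)–(C.2) and $0<4\lambda\sqrt s<\nu\tau$. With probability at least $1-8eK\log(ep/s)/(\mu\lambda^2)$, the lasso exists and every solution $\hat\beta$ satisfies*
$$\|\hat\beta-\beta_0\|_2\le\frac{3\sqrt s\,\lambda}\nu,\qquad\|\hat\beta-\beta_0\|_1\le\frac{13s\lambda}\nu,\qquad R(\hat\beta-\beta_0)\le\frac{7s\lambda^2}\nu.$$
*For $\lambda^2=8eK\log(ep/s)/(\delta\mu)$ this gives, with probability at least $1-\delta$,*
$$\|\hat\beta-\beta_0\|_2^2\le\frac{200}{\delta\nu^2}\cdot\frac{Ks\log(ep/s)}\mu.$$

**Remark 1.** The theorem assumes nothing about the shape of $D$, the size of $\rho$ or mixing. The bound is the one for independent observations, with sample size $\mu/K$.

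**Remark 2.** CCL suggest the Dantzig selector for large $p$. It minimizes $\|\beta\|_1$ subject to $\|\nabla\ell(w;\beta)\|_\infty\le\mu\lambda$. Under the same conditions its Euclidean error is at most $4\sqrt s\lambda/\nu$, with probability at least $1-2eK\log(ep)/(\mu\lambda^2)$. The proof is in Appendix B.

The next theorem shows that neither the rate nor the role of $K$ can be improved.

**Theorem 3.** *(i) Let $|z_j|\le1$. Let $X$ be a Cox process driven by $\rho(u;\beta)\Lambda_0(u)$, where $\Lambda_0$ has a known law and $\mathbb E\Lambda_0(u)=1$. Consider two cases.*

- *(a) $\Lambda_0$ is arbitrary and $m=n$.*
- *(b) $D$ consists of $m$ cells of equal volume at least one, and $z$ is constant on each cell. On cell $i$, $\Lambda_0=e^{Y_i-1/2}$, where the $Y_i$ are independent standard normal variables.*

*If $s^2\log(ep/s)\le m$, then for every estimator $\check\beta$ there is an $s$-sparse $\beta$ with $\|\beta\|_1\le1$ and*
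$$\mathrm P_\beta\Big(\|\check\beta-\beta\|_2^2\ge\frac{s\log(ep/s)}{2000\,m}\Big)\ge\frac17.$$
*In case (b), $\mu/(Km)$ lies between two positive absolute constants for all $\|\beta\|_1\le1$.*

*(ii) Let $p=n\ge2$ be a power of two. There are covariates with values $\pm1$ and $n^{-1}\int zz^\top=\mathrm{Id}$, and a finite family of Cox processes satisfying*
$$s\le2,\qquad\tfrac12\le\rho\le\tfrac32,\qquad\sup_u\int|g(u,v)-1|\,dv\le\tfrac12,$$
*such that every estimator has Euclidean error at least $1/4$, with probability at least $1/2$, under some member of the family.*

**Remark 3.** In case (b), take $w=1$ and covariates given by random signs. Proposition 2 below shows that $\nu$ and $\tau$ are then absolute constants. So the minimax rate is $Ks\log(ep/s)/\mu$ whenever $s^2\log(2p)$ is at most a small multiple of $\mu/K$. Part (ii) shows that second-order conditions like those of Choiruddin et al. (2023) cannot reach $p\ge n$ on their own. They suffice for the standard models because of Proposition 1.

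We turn to inference. For random vectors in $\mathbb R^p$, let $\operatorname{dist}(W,G)$ be the supremum of $|\mathrm P(W\in A)-\mathrm P(G\in A)|$ over all rectangles $A$.

**Theorem 4.** *Let $n\ge3$ and $f=(f_1,\dots,f_p)^\top$ with $|f_j|\le C_0$. Put $W=n^{-1/2}S(f)$ and $\Sigma=\operatorname{Var}W$. Let $G\sim\mathcal N(0,\Sigma)$ and assume $\min_j\Sigma_{jj}\ge c_0$.*

*(i) Under (C.3)–(C.4), for every $r\ge1$,*
$$\operatorname{dist}(W,G)\le C\Big\{\Big(\frac{L^2}{r^a}\Big)^{1/3}+\Big(\frac{r^{4d}L^7}n\Big)^{1/8}\Big\}.$$

*(ii) Assume instead that $\rho\le C_0$. Let $X$ be a Neyman–Scott process with $\kappa\ge c_0$, or a log Gaussian Cox process with $|c|\le C_0$ and $\sup_u\int|c(u,v)|\,dv\le C_0$. Then*
$$\operatorname{dist}(W,G)\le C\,(L^7/n)^{1/8}.$$

The bound in (ii) has the same order as the one Chernozhukov et al. (2013) obtained for independent vectors.

**Theorem 5.** *Assume (C.1)–(C.7), and let $\sigma_j^2=n^{-1}\operatorname{Var}S(h_j/\rho)$.*

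*(i) Simultaneous coverage. For any deterministic nonempty $I\subset\{1,\dots,p\}$,*
$$\mathrm P\Big(|\tilde\beta_j-\beta_{0j}|\le\frac{\hat q_I\hat\sigma_j}{\sqrt n}\ \text{ for all }j\in I\Big)\to1-\alpha.$$
*The longest of these intervals has length $O_{\mathrm P}\big(\sqrt{\log(2|I|)/n}\big)$.*

*(ii) Selection. Let $\hat I=\{j:\sqrt n|\tilde\beta_j|>\hat\sigma_j\sqrt{2L}\}$. Then $\mathrm P(\hat I\subset I_0)\to1$. If $|\beta_{0j}|\ge3\sigma_j\sqrt{2L/n}$ for all $j\in I_0$, then $\mathrm P(\hat I=I_0)\to1$.*

*(iii) Tuning. With probability at least $1-\alpha-o(1)$,*
$$\|\hat\beta(\hat\lambda)-\beta_0\|_2^2\le Cs\log(2p)/n.$$

**Remark 4.** Part (i) holds along every sequence of models satisfying the conditions, hence uniformly over them. It needs no lower bound on the nonzero coefficients and no stationarity. When $I=\{1,\dots,p\}$, the intervals remain valid for any set of covariates selected from the data. Under the signal condition in (ii), refitting on $\hat I$ gives the oracle estimator with probability tending to one.

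### 4.3 Discussion of the conditions

Condition (C.2) follows from the usual restricted eigenvalue condition. Indeed, $e^x-1-x\ge x^2/3$ for $|x|\le1$. So if $\mu^{-1}\int w\rho\,(v^\top z)^2\ge3\nu\|v\|_2^2$ on the cone, then (C.2) holds with $\tau=1/(5\sqrt s)$.

Both (C.2) and (3.1) also follow from a single inequality on the covariates:
$$\|v\|_2\le\frac Hn\int|v^\top z|+\eta\|v\|_1\qquad\text{for all }v\in\mathbb R^p.\tag{4.1}$$

**Proposition 2.** *(i) Under (4.1), there are functions $|h_j|\le H$ satisfying (3.1). If also $w\rho\ge c_1\mu/n$ and $10\eta\sqrt s\le1$, then (C.2) holds with $\nu=c_1/(12H^2)$ and $\tau=2H$.*

*(ii) Let $z$ take i.i.d. values $\xi_1,\dots,\xi_m\in[-1,1]^p$ on $m$ cells of equal volume partitioning $D$. Assume $\mathbb E|v^\top\xi_1|\ge\|v\|_2/H$ for all $v$. With probability at least $1-\delta$, (4.1) holds with $\eta=4H\delta^{-1}\sqrt{2\log(2p)/m}$.*

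For independent signs, Khintchine's inequality gives $H=\sqrt2$. No sparsity of an inverse information matrix is required.

The conditions on the process are met by the usual models under polynomial decay of any order.

**Proposition 3.** *(i) Let $\rho$ and $w$ be bounded above and away from zero. Then (C.3)–(C.5) hold for each of the following, where the bounds are uniform in $u$, $n$ and $t\ge0$:*

- *log Gaussian Cox processes with $c$ bounded and $\int_{|v-u|\ge t}|c(u,v)|\,dv=O\{(1+t)^{-a}\}$;*
- *Neyman–Scott processes with $k$ and $1/\kappa$ bounded and $\int_{\{y\in\mathbb R^d:|y|\ge t\}}k=O\{(1+t)^{-a}\}$;*
- *determinantal processes with spectrum bounded away from $1$ and $\int_{|v-u|\ge t}|J(u,v)|^2\,dv=O\{(1+t)^{-a}\}$.*

*(ii) Let $f$, or $wz$, be constant on the pixels of a fixed grid. Assume the pixel counts have bounded moments of order $2+t$ for some $t>0$. Assume also the strong mixing condition of CCL, $\alpha_{2,\infty}(q)=O(q^{-\tilde t})$ with $\tilde t>d(2+t)/t$. Then Theorem 1, or Theorem 2, holds with $K\mu$ replaced by a constant times the number of pixels meeting $D$.*

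Here $\alpha_{2,\infty}(q)$ is the strong mixing coefficient between a set of volume at most $2$ and any set at distance at least $q$ from it. For pixel images, part (ii) shows that the dependence assumptions of CCL already give the high-dimensional rate.

Finally, a block size satisfying (C.7) exists as soon as
$$L^{7+8d/a}=o(n)\qquad\text{and}\qquad s^2L^{6+4d/a}=o(n).$$
For Thomas processes and exponential covariances, $a$ is arbitrary. One may then take $s=O(n^{1/2-\epsilon})$ with $p$ polynomial in $n$, or $\log p=O(n^{1/7-\epsilon})$ with $s$ bounded.

## 5. Conclusion and discussion

For the standard dependent point processes, sparse intensity estimation is possible with exponentially many covariates, at the rate of $\mu/K$ independent observations. Valid simultaneous inference is possible as well.

The effective sample size $\mu/K$ can be small. In the most clustered simulation of CCL on the full window, the number of points has mean 1589 and standard deviation 529. This gives $K\approx176$ and $\mu/K\approx9$, which is consistent with the high false positive rates they report for the unweighted method.

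Some questions remain. We do not claim that the powers of $L$ in (C.7) are sharp, or that the intervals have minimal variance. We have treated exact integrals and deterministic weights. The logistic likelihood, non-convex penalties and the conditional intensity of Gibbs processes are not analysed here.

## Appendix A. Proof of Proposition 1

Under any coupling of two processes, $d_B$ is at most the expected size of their symmetric difference in $B$. Let $\rho_{\mathbf u}$ be the intensity of $X^!_{\mathbf u}$. It suffices to couple $X^!_{\mathbf u}$ and $X$ so that their symmetric difference has intensity $|\rho_{\mathbf u}-\rho|$. This is automatic if one process contains the other. The formula for $K$ then follows from (2.4).

*Poisson cluster processes.* Let $\Xi$ be the intensity measure of the clusters. For $k=2$, split the sum in (2.1) according to whether the two points lie in the same cluster. By the Mecke equation (Last and Penrose, 2017, Chapter 4), its expectation is
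$$\int\sum^{\ne}_{u,v\in\zeta}\mathbb EF(u,v,X+\zeta-\delta_u-\delta_v)\,\Xi(d\zeta)+\iint\sum_{u\in\zeta,\,v\in\zeta'}\mathbb EF(u,v,X+\zeta+\zeta'-\delta_u-\delta_v)\,\Xi(d\zeta)\,\Xi(d\zeta').$$
For $k=1$ there is a single term of the first kind. Disintegrating in $\mathbf u$ shows that $X^!_{\mathbf u}$ is distributed as $X$ plus an independent point process.

*Determinantal processes.* Theorem 1 of Møller and O'Reilly (2021) gives a coupling in which $X^!_u\subset X$ and the difference has at most one point. Since $X^!_u$ is again determinantal, we apply this twice for $k=2$.

*Log Gaussian Cox processes.* For a bounded function $\theta$, let $X[\theta]$ be the Cox process driven by $\Lambda e^\theta$. The Cameron–Martin formula gives, for any functional $\Phi$ for which the expectations exist,
$$\mathbb E\{\Lambda(v)\Phi(Y)\}=\rho(v)\,\mathbb E\Phi(Y+c(v,\cdot)).\tag{A.1}$$
With the Mecke equation given $Y$, this shows that $X^!_{\mathbf u}$ has the law of $X[\sum_ic(u_i,\cdot)]$ (Coeurjolly et al., 2017). Construct $X$ and $X[\theta]$ from the points of one unit-rate Poisson process on $D\times\mathbb R_+$ lying below the graphs of $\Lambda$ and $\Lambda e^\theta$. Their symmetric difference has intensity $\rho|e^\theta-1|$, as required. In particular,
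$$d_B(X[\theta],X)\le\int_B\rho\,|e^\theta-1|.\qquad\square\tag{A.2}$$

## Appendix B. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** Let $q\ge2$ and $\psi(x)=\frac12\|x\|_q^2$. This function is convex and $C^1$, with $\langle x,\nabla\psi(x)\rangle=\|x\|_q^2$. For $x\neq0$, differentiation and Hölder's inequality give
$$0\le y^\top\nabla^2\psi(x)y\le(q-1)\|x\|_q^{2-q}\sum_j|x_j|^{q-2}y_j^2\le(q-1)\|y\|_q^2.$$
By the Cauchy–Schwarz inequality and integration along segments,
$$|\langle y',\nabla\psi(x+y)-\nabla\psi(x)\rangle|\le(q-1)\|y\|_q\|y'\|_q.$$

For a configuration $x$, put $S_x=\sum_{v\in x}f(v)-\int f\rho$ and $F(u,x)=\langle f(u),\nabla\psi(S_x)\rangle$. Since $\|f(u)\|_q\le p^{1/q}$, the function $F(u,\cdot)$ is $(q-1)p^{2/q}$-Lipschitz. Subtracting $F(u,\emptyset)$ does not change the difference in (2.3), by Campbell's theorem. Therefore
$$\mathbb E\|S(f)\|_q^2=\mathbb E\sum_{u\in X}F(u,X)-\int\mathbb EF(u,X)\rho(u)\,du\le(q-1)p^{2/q}K\mu.\tag{B.1}$$
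Hölder's inequality gives $\|x\|_{(s)}^2\le s^{1-2/q}\|x\|_q^2$. Take $q=2\log(ep/s)$, for which $(p/s)^{2/q}\le e$. $\square$

**Proof of Theorem 2.** Let $U=S(wz)$. Then
$$\ell(w;\beta_0+v)-\ell(w;\beta_0)=\langle U,v\rangle-\mu R(v).$$
By Theorem 1 and Markov's inequality, the event
$$\|U\|_{(s)}\le\tfrac12\mu\lambda\sqrt s\tag{B.2}$$
has the stated probability. The rest of the proof is deterministic on this event.

Outside its $s$ largest entries, $U$ is bounded by $\|U\|_{(s)}/\sqrt s$. Hence $\langle U,v\rangle\le\frac12\mu\lambda(\sqrt s\|v\|_2+\|v\|_1)$. Sparsity gives $\|\beta_0\|_1-\|\beta_0+v\|_1\le2\sqrt s\|v\|_2-\|v\|_1$. So every $v$ with $Q(w;\beta_0+v)\ge Q(w;\beta_0)$ satisfies
$$0\le R(v)\le\lambda\big(\tfrac52\sqrt s\|v\|_2-\tfrac12\|v\|_1\big).\tag{B.3}$$
In particular $\|v\|_1\le5\sqrt s\|v\|_2$. Since $R$ is convex and $R(0)=0$, condition (C.2) gives, on this cone,
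$$R(v)\ge\nu\|v\|_2\min(\|v\|_2,\tau).\tag{B.4}$$
As $\frac52\lambda\sqrt s<\nu\tau$, (B.3) and (B.4) force $\|v\|_2\le\frac52\lambda\sqrt s/\nu$. The set of such $v$ is thus nonempty and compact, so a maximizer exists. The other two bounds follow from the cone inequality and (B.3). $\square$

**Proof of Remark 2.** By Theorem 1, $\|U\|_\infty\le\mu\lambda$ with the stated probability, and then $\beta_0$ is feasible. The error $v$ of any solution therefore satisfies $\|v\|_1\le2\sqrt s\|v\|_2$. Also $\mu\nabla R(v)=U-\nabla\ell(w;\beta_0+v)$, so $\|\nabla R(v)\|_\infty\le2\lambda$. By convexity, $R(v)\le\langle\nabla R(v),v\rangle\le4\lambda\sqrt s\|v\|_2$. Conclude by (B.4). $\square$

## Appendix C. Proof of Theorem 3

*(i)* Put $M=2\lfloor p/s\rfloor$ and $\epsilon^2=\log M/(50m)$. Form $s$ disjoint groups of $M/2$ coordinates. Independently in each group, set one uniformly chosen coordinate to $\pm\epsilon$ with a uniform sign. Set all other coordinates to zero. The resulting random $\beta$ has $\|\beta\|_1=s\epsilon\le1$ and $\mathbb E(\beta^\top z(u))^2\le s\epsilon^2$.

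We bound the Kullback–Leibler divergence from $\mathrm P_0$. In case (a), revealing $\Lambda_0$ can only increase it, so
$$\mathrm{KL}(\mathrm P_\beta,\mathrm P_0)\le\int(\rho\log\rho-\rho+1)\le\int(\beta^\top z)^2,$$
because $xe^x-e^x+1\le x^2$ for $|x|\le1$. In case (b), let $z_{(i)}$ be the value of $z$ on cell $i$. Then $X$ is generated from the Gaussian variables $\beta^\top z_{(i)}+Y_i$ by a mechanism that does not involve $\beta$. So the divergence is at most $\frac12\sum_i(\beta^\top z_{(i)})^2$. In both cases its mean over $\beta$ is at most $ms\epsilon^2$.

In each group, round $\check\beta$ to the nearest of the $M$ possible values. Let $Z$ be the number of groups that are then correct. If $X\sim\mathrm P_0$ were independent of $\beta$, then $Z$ would be binomial with parameters $s$ and $1/M$. The Donsker–Varadhan inequality gives, under the true joint law and with $t=\frac12\log M$,
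$$t\,\mathbb EZ\le ms\epsilon^2+s\log\Big(1+\frac{e^t-1}M\Big)\le st\Big(\frac1{25}+\frac1{\sqrt2}\Big)\le\frac34st.$$
Here we used $(e^t-1)/M=(1-e^{-t})/\sqrt M\le t/\sqrt2$.

By Markov's inequality, more than $s/8$ groups are wrong with probability at least $1/7$. The possible values in a group are at least $\sqrt2\,\epsilon$ apart, so each wrong group contributes at least $\epsilon^2/2$ to the squared error. The total is then at least $s\log M/(800m)$. Finally, $\log(ep/s)\le1+\log M\le2.5\log M$. The bound holds on average over $\beta$, hence for some $\beta$.

In case (b), let $l\ge1$ be the cell volume and $\rho_i\in[e^{-1},e]$ the intensity on cell $i$. Then $\mu=l\sum_i\rho_i$, and Proposition 1 gives $K=1+(e-1)\,l\sum_i\rho_i^2/\sum_i\rho_i$. So $\mu/K$ is of order $m$.

*(ii)* Let $D$ consist of $n$ unit cells. Let $z_1=1,z_2,\dots,z_n$ be given by the columns of a Hadamard matrix. For $\sigma=\pm1$ and $j\ge2$, let $\mathrm P_{\sigma,j}$ be the Poisson law with intensity
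$$1+\tfrac12\sigma z_j=\exp\big(\tfrac12\log\tfrac34+\tfrac12\sigma z_j\log3\big).$$
Its parameter is 2-sparse and has norm greater than $1/2$.

Let $\bar{\mathrm P}$ be the uniform mixture of these laws. It is a Cox process with intensity $1$, so its parameter is $0$. The rows of the Hadamard matrix are orthogonal. Hence $g-1$ equals $1/4$ within a cell and $-1/\{4(n-1)\}$ between cells, and $\int|g(u,v)-1|\,dv=1/2$.

If $\bar{\mathrm P}(\|\check\beta\|_2<1/4)<1/2$, the estimator fails under $\bar{\mathrm P}$. Otherwise some $\mathrm P_{\sigma,j}$ gives this event probability at least $1/2$, and the estimator fails under that law. $\square$

## Appendix D. Proof of Theorem 4

For $\varphi\in C^3(\mathbb R^p)$, let $M_k(\varphi)=\sup_x\sum_{j_1,\dots,j_k}|\partial_{j_1\dots j_k}\varphi(x)|$. Call $\varphi$ a test function if $M_1,M_2,M_3$ are finite. Write a rectangle as $A_y=\{x:(x,-x)\le y\}$ with $y\in\mathbb R^{2p}$. We use two known facts, valid for all $\epsilon>0$.

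- There is a test function with $\mathbb I_{A_y}\le\varphi\le\mathbb I_{A_{y+\epsilon}}$ and $M_k(\varphi)\le C\epsilon^{-k}L^{k-1}$ for $k\le3$. It is a smooth step function of the log-sum-exp (Chernozhukov et al., 2013, Appendix A).
- *Nazarov's inequality.* If $G$ is centred Gaussian with all variances at least $c_0$, then $\mathrm P(G\in A_{y+\epsilon}\setminus A_y)\le C\epsilon\sqrt L$ (Chernozhukov et al., 2017, Lemma A.1).

**Lemma 1.** *Let $G\sim\mathcal N(0,\Sigma)$ with $\min_j\Sigma_{jj}\ge c_0$. Let $W$ be an integrable random vector such that, for every test function,*
$$\big|\mathbb E\langle W,\nabla\varphi(W)\rangle-\mathbb E\langle\Sigma,\nabla^2\varphi(W)\rangle\big|\le\delta_2M_2(\varphi)+\delta_3M_3(\varphi).\tag{D.1}$$
*Then $\operatorname{dist}(W,G)\le C\{(\delta_2L^2)^{1/3}+(\delta_3L^{7/2})^{1/4}\}$. In particular, if $W\sim\mathcal N(0,\Sigma')$, then $\operatorname{dist}(W,G)\le C(\|\Sigma'-\Sigma\|_\infty L^2)^{1/3}$.*

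*Proof.* Take $G$ independent of $W$, and put $W_t=\sqrt t\,W+\sqrt{1-t}\,G$. Gaussian integration by parts gives
$$\frac d{dt}\mathbb E\varphi(W_t)=\tfrac12\mathbb E\big\{t^{-1/2}\langle W,\nabla\varphi(W_t)\rangle-\langle\Sigma,\nabla^2\varphi(W_t)\rangle\big\}.$$
Given $G$, apply (D.1) to $x\mapsto t^{-1}\varphi(\sqrt t\,x+\sqrt{1-t}\,G)$, whose $M_2$ and $M_3$ are at most those of $\varphi$. Integrating over $t$ gives $|\mathbb E\varphi(W)-\mathbb E\varphi(G)|\le\delta_2M_2(\varphi)+\delta_3M_3(\varphi)$.

Apply the two facts at $y$ and at $y-\epsilon$, with $\epsilon=\theta/\sqrt L$. This yields
$$\operatorname{dist}(W,G)\le C(\theta+\delta_2L^2\theta^{-2}+\delta_3L^{7/2}\theta^{-3}).$$
Choose $\theta=(\delta_2L^2)^{1/3}+(\delta_3L^{7/2})^{1/4}$. For Gaussian $W$, integration by parts gives (D.1) with $\delta_2=\|\Sigma'-\Sigma\|_\infty$ and $\delta_3=0$. $\square$

**Proof of Theorem 4.** We verify (D.1). Let $W_x=n^{-1/2}S_x$, with $S_x$ as in Appendix B, and put
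$$F_u(x)=n^{-1/2}\langle f(u),\nabla\varphi(W_x)\rangle,\qquad F_{uv}(x)=n^{-1}f(u)^\top\nabla^2\varphi(W_x)f(v).$$
Let $A_2=C_0^2M_2(\varphi)/n$ and $A_3=C_0^3M_3(\varphi)/n^{3/2}$. Then $F_u$ is $A_2$-Lipschitz, $|F_{uv}|\le A_2$, and $F_{uv}$ is $A_3$-Lipschitz. By Taylor's formula, for all configurations $x$ and $y$,
$$\Big|F_u(x+y)-F_u(x)-\sum_{v\in y}F_{uv}(x)\Big|\le A_3\,y(D)^2.\tag{D.2}$$
By (2.1) and (2.2), the difference in (D.1) equals $\int(E_u+E_u')\,du$, where
$$\begin{aligned}E_u&=\rho(u)\big\{\mathbb EF_u(X^!_u+\delta_u)-\mathbb EF_u(X^!_u)-\mathbb EF_{uu}(X)\big\},\\E_u'&=\rho(u)\big\{\mathbb EF_u(X^!_u)-\mathbb EF_u(X)\big\}-\int\gamma(u,v)\,\mathbb EF_{uv}(X)\,dv.\end{aligned}$$
By (D.2), $|E_u|\le A_3\rho(u)\{1+d_D(X^!_u,X)\}$. This is at most $CA_3$, by (C.4) in case (i) and by Proposition 1 in case (ii). It remains to bound $E_u'$.

*(i)* Let $b=D\cap b(u,r)$. Apply (D.2) to $x\setminus b$ and $x\cap b$, and use that $F_{uv}$ is Lipschitz. For every $x$,
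$$F_u(x)=F_u(x\setminus b)+\sum_{v\in x\cap b}F_{uv}(x-\delta_v)+\varepsilon(x),\qquad|\varepsilon(x)|\le2A_3\,x(b)^2.$$
Take expectations at $x=X^!_u$ and at $x=X$, subtract, and multiply by $\rho(u)$. We treat the three terms in turn.

- The first term contributes at most $CA_2r^{-a}$, by (C.4).
- By (2.1), the second contributes
$$\int_b\big\{\rho^{(2)}(u,v)\,\mathbb EF_{uv}(X^!_{u,v})-\rho(u)\rho(v)\,\mathbb EF_{uv}(X^!_v)\big\}\,dv.$$
By (C.3)–(C.4), replacing both Palm processes by $X$ changes this by at most $CA_3r^d$. The result is $\int_b\gamma(u,v)\,\mathbb EF_{uv}(X)\,dv$.
- The third contributes at most $CA_3r^{2d}$. Indeed, $\rho(u)\mathbb EX^!_u(b)^2$ and $\rho(u)\mathbb EN(b)^2$ are sums of integrals over $b$ and $b^2$ of bounded functions, by (C.3).

Finally, apply (C.4) to the function $x\mapsto\sum_{v\in x}\operatorname{sign}\gamma(u,v)$. This gives
$$\int_{D\setminus b(u,r)}|\gamma(u,v)|\,dv\le C_0r^{-a}.\tag{D.3}$$
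Hence $|E_u'|\le C(A_2r^{-a}+A_3r^{2d})$. So (D.1) holds with $\delta_2=Cr^{-a}$ and $\delta_3=Cr^{2d}/\sqrt n$, and Lemma 1 gives (i).

*(ii)* It suffices to show $|E_u'|\le CA_3$, since (D.1) then holds with $\delta_2=0$ and $\delta_3=C/\sqrt n$.

For a Neyman–Scott process, Appendix A gives $X^!_u=X+\zeta_u$ in law, with $\zeta_u$ independent of $X$. Here $\zeta_u$ is a Poisson process with intensity $\rho(v)k(v-y)/\kappa$, given a parent $y$ drawn with density $k(u-y)$. So $\zeta_u$ has intensity $\gamma(u,\cdot)/\rho(u)$, and $\mathbb E\zeta_u(D)^2\le C$. The claim follows from (D.2) with $x=X$ and added configuration $\zeta_u$.

For a log Gaussian Cox process, define $\theta_t$ by $e^{\theta_t}=1+t\{g(u,\cdot)-1\}$ for $0\le t\le1$. Then $X[\theta_0]=X$, $X[\theta_1]=X^!_u$ in law, and $|\theta_t|\le|c(u,\cdot)|$. Write $\partial_vF(x)=F(x+\delta_v)-F(x)$. If $\Pi_t$ is a Poisson process with integrable intensity $\Lambda+t\Lambda'$, termwise differentiation of the Poisson series gives
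$$\frac d{dt}\mathbb EF(\Pi_t)=\int\Lambda'(v)\,\mathbb E\,\partial_vF(\Pi_t)\,dv$$
for Lipschitz $F$ (see Last and Penrose, 2017, Chapter 19). Apply this given $Y$, and then use (A.1):
$$\rho(u)\big\{\mathbb EF_u(X^!_u)-\mathbb EF_u(X)\big\}=\int_0^1\!\!\int\gamma(u,v)\,\mathbb E\,\partial_vF_u\big(X[\theta_t+c(v,\cdot)]\big)\,dv\,dt.$$
By (D.2), $|\partial_vF_u-F_{uv}|\le A_3$. By (A.2), $d_D(X[\theta_t+c(v,\cdot)],X)\le C$. Hence $|E_u'|\le CA_3\int|\gamma(u,v)|\,dv\le CA_3$. $\square$

## Appendix E. Proof of Theorem 5

We first study the covariance estimator. Let $Z_B=N(B)+|B|$.

**Lemma 2.** *Assume (C.3)–(C.4). Let $f$ take values in $[-C,C]^p$, and put $\Sigma=n^{-1}\operatorname{Var}S(f)$ and $S_B=S(f\mathbb I_B)$. If $\max_B\|T_B-S_B\|_\infty/Z_B=O_{\mathrm P}(\epsilon_n)$ with $\epsilon_n\le1$, then*
$$\|V(T)-\Sigma\|_\infty=O_{\mathrm P}\big\{r^{-a}+r^d(L/n)^{1/3}+r^d\epsilon_n\big\}.$$

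*Proof.* Since $\Sigma$ is positive semidefinite, the projection at most doubles the error. We have $\|S_B\|_\infty\le CZ_B$, and each block has at most $3^d$ neighbours. As $|B|\le r^d$, condition (C.3) gives
$$\sum_B\mathbb EZ_B^k\le Cnr^{(k-1)d},\qquad k=2,3.\tag{E.1}$$
Replacing $T_B$ by $S_B$ therefore costs $O_{\mathrm P}(r^d\epsilon_n)$.

Put $\Gamma=\sum_{B\sim B'}S_BS_{B'}^\top$. Points in non-neighbouring blocks are at distance at least $r$. So $\|n^{-1}\mathbb E\Gamma-\Sigma\|_\infty\le Cr^{-a}$, by (2.2) and (D.3). It remains to bound $\bar\Gamma=\Gamma-\mathbb E\Gamma$.

Define $\Gamma_M$ like $\Gamma$, but with each coordinate of $S_B$ clipped to $[-M,M]$. Let $\bar\Gamma_M=\Gamma_M-\mathbb E\Gamma_M$. Adding a point changes each entry of $\Gamma_M$ by at most $CM$. Clipping changes the term indexed by $(B,B')$ by at most $C(Z_B^3+Z_{B'}^3)/M$. Hence, by (E.1),
$$\mathbb E\|\bar\Gamma-\bar\Gamma_M\|_\infty\le Cnr^{2d}/M.$$

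For $\theta>0$ and a $p\times p$ matrix $t$, let $\Psi(t)=\theta^{-1}\log\sum_{j,k}(e^{\theta t_{jk}}+e^{-\theta t_{jk}})$. In entrywise norms, $\|\nabla\Psi\|_1\le1$ and $\|\nabla\Psi(t)-\nabla\Psi(t')\|_1\le2\theta\|t-t'\|_\infty$. By convexity,
$$\langle t,\nabla\Psi(t)\rangle\ge\Psi(t)-\Psi(0)\ge\|t\|_\infty-\theta^{-1}\log(2p^2).$$
Apply this at $t=\bar\Gamma_M$ and write $\Theta(X)=\nabla\Psi(\bar\Gamma_M)$. We obtain
$$\mathbb E\|\bar\Gamma\|_\infty\le CL/\theta+\mathbb E\langle\bar\Gamma,\Theta(X)\rangle+Cnr^{2d}/M.$$
Adding a point changes $\Theta$ by at most $C\theta M$ in $\|\cdot\|_1$.

Let $\chi(u,v)$ be the indicator that the blocks of $u$ and $v$ are neighbours, so that $\iint\chi\le Cnr^d$. Expanding the products gives
$$\Gamma=\sum^{\ne}_{u,v\in X}\chi(u,v)f(u)f(v)^\top+\sum_{u\in X}\Upsilon(u)+\text{constant},$$
where $\Upsilon$ is deterministic and $\|\Upsilon(u)\|_\infty\le Cr^d$. By (2.1),
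$$\begin{aligned}\mathbb E\langle\bar\Gamma,\Theta(X)\rangle={}&\iint\chi\rho^{(2)}\big\langle f(u)f(v)^\top,\ \mathbb E\Theta(X^!_{u,v}+\delta_u+\delta_v)-\mathbb E\Theta(X)\big\rangle\,du\,dv\\&+\int\rho\,\big\langle\Upsilon(u),\ \mathbb E\Theta(X^!_u+\delta_u)-\mathbb E\Theta(X)\big\rangle\,du.\end{aligned}$$
By (C.3)–(C.4), this is at most $C\theta Mnr^d$. Choosing $M=r^d(n/L)^{1/3}$ and $\theta=\{L/(Mnr^d)\}^{1/2}$ gives $\mathbb E\|\bar\Gamma\|_\infty\le Cnr^d(L/n)^{1/3}$. $\square$

**Proof of Theorem 5.** *Step 1: the pilot estimator.* By (2.4) and (C.3)–(C.4), $K\le C$ and $\mu$ is of order $n$. So the pilot $\lambda$ is of order $L/\sqrt n$, and $s\lambda\to0$ by (C.7). By (C.6), Theorem 2 applies for large $n$, and its failure probability is $O(1/L)$. Put $\Delta=\hat\beta-\beta_0$ and $t(u)=\Delta^\top z(u)$. With probability tending to one,
$$\sup_u|t(u)|\le\|\Delta\|_1\le\frac{CsL}{\sqrt n}\le1,\qquad\int t^2\rho\le C\mu R(\Delta)\le CsL^2.\tag{E.2}$$

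*Step 2: linearization.* Let $f=h/\rho$, which is bounded, and let $W=n^{-1/2}S(f)$. Since $h/\hat\rho=fe^{-t}$, (3.2) gives
$$\sqrt n(\tilde\beta_j-\beta_{0j})-W_j=\sqrt n\Big(\Delta_j-\frac1n\int h_jt\Big)-\frac1{\sqrt n}\sum_k\Delta_kS(f_jz_k)+\frac1{\sqrt n}\sum_{u\in X}f_j\,(e^{-t}-1+t).$$
We bound the three terms uniformly in $j$.

- The first is at most $\sqrt n\,\eta\|\Delta\|_1$, by (3.1).
- The second is $\|\Delta\|_1O_{\mathrm P}(\sqrt L)$, by Theorem 1 applied to the $p^2$ functions $f_jz_k$.
- On the event (E.2), the third is at most
$$\frac C{\sqrt n}\sum_{u\in X}t(u)^2\le\frac C{\sqrt n}\Big\{\int t^2\rho+\|\Delta\|_1^2\max_{k,l}|S(z_kz_l)|\Big\},$$
and the maximum is $O_{\mathrm P}(\sqrt{nL})$ by Theorem 1.

Together with (E.2) and (C.7), this gives
$$\|\sqrt n(\tilde\beta-\beta_0)-W\|_\infty=O_{\mathrm P}(sL^2/\sqrt n)=o_{\mathrm P}(L^{-1/2}).\tag{E.3}$$

*Step 3: covariances.* Let $\Sigma=\operatorname{Var}W$ and $\Sigma'=n^{-1}\operatorname{Var}S(wz)$. By (3.1), $n^{-1}\int h_jz_j\ge1-\eta$. Since $h_j$ and $z_j$ are bounded, $n^{-1}\int h_j^2$ and $n^{-1}\int z_j^2$ are bounded away from zero. By (C.3), (C.5) and Theorem 1, the diagonal entries of $\Sigma$ and $\Sigma'$ lie between two positive constants.

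By (E.2), Lemma 2 applies to both $T$ and $T'$ with $\epsilon_n=sL/\sqrt n$. Condition (C.7) then yields
$$\|\hat\Sigma-\Sigma\|_\infty+\|\hat\Sigma'-\Sigma'\|_\infty=o_{\mathrm P}(L^{-2}).\tag{E.4}$$

*Step 4: coverage.* Let $G\sim\mathcal N(0,\Sigma)$, and let $\Phi$ be the distribution function of $\max_{j\in I}|G_j|/\sigma_j$. Put $Z=\max_{j\in I}\sqrt n|\tilde\beta_j-\beta_{0j}|/\hat\sigma_j$. By (E.3), (E.4) and $\|W\|_\infty=O_{\mathrm P}(\sqrt L)$,
$$Z=\max_{j\in I}|W_j|/\sigma_j+o_{\mathrm P}(L^{-1/2}).$$
Theorem 4(i), (C.7) and Nazarov's inequality give
$$\sup_x|\mathrm P(Z\le x)-\Phi(x)|\to0.\tag{E.5}$$

By (E.4), the correlation matrices of $\hat\Sigma$ and $\Sigma$ differ by $o_{\mathrm P}(L^{-2})$. By Lemma 1, the conditional distribution function of $\max_{j\in I}|\hat G_j|/\hat\sigma_j$ is uniformly within $o_{\mathrm P}(1)$ of $\Phi$. Hence $\Phi(\hat q_I)\to1-\alpha$ in probability.

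For small $\epsilon>0$, choose $x_\pm$ with $\Phi(x_\pm)=1-\alpha\pm\epsilon$, which is possible since $\Phi$ is continuous. Then $x_-<\hat q_I<x_+$ with probability tending to one. So (E.5) gives $\mathrm P(Z\le\hat q_I)\to1-\alpha$. The union bound gives $\hat q_I\le\sqrt{2\log(2|I|/\alpha)}$, which controls the length. This proves (i).

*Step 5: selection.* Take $I=\{1,\dots,p\}$. By (E.5),
$$\mathrm P(Z>\sqrt{2L})\le2pe^{-L}+o(1)\to0.$$
When $Z\le\sqrt{2L}$, no index outside $I_0$ is selected. If also $\hat\sigma_j<\frac32\sigma_j$ for all $j$, then every $j$ with $|\beta_{0j}|\ge3\sigma_j\sqrt{2L/n}$ is selected. With (E.4), this proves (ii).

*Step 6: tuning.* Apply the argument of Step 4 to $n^{-1/2}U=n^{-1/2}S(wz)$, without studentization. It gives $\mathrm P(\|U\|_\infty\le\sqrt n\,\hat q')\to1-\alpha$. On this event (B.2) holds with $\lambda=\hat\lambda$. Moreover, $0<\hat\lambda\le C\sqrt{\log(2p)/n}$ with probability tending to one, and then $4\hat\lambda\sqrt s<\nu\tau$ for large $n$. The deterministic part of the proof of Theorem 2 gives (iii). $\square$

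## Appendix F. Proofs of Propositions 2 and 3

**Proof of Proposition 2.** *(i)* Consider the set of vectors $n^{-1}\int\phi z+y$, where $\phi$ is a function with $|\phi|\le H$ and $\|y\|_\infty\le\eta$. This set is convex, and it is compact by weak-$*$ compactness. Its support function is the right side of (4.1). It therefore contains the Euclidean unit ball, and in particular each coordinate vector. This provides the $h_j$.

On the cone in (C.2), (4.1) gives $n^{-1}\int|v^\top z|\ge\|v\|_2/(2H)$. The function $\omega(x)=e^{-x}-1+x$ is convex and increasing on $\mathbb R_+$. It satisfies $e^x-1-x\ge\omega(|x|)$ for all $x$, and $\omega(x)\ge x^2/3$ on $[0,1]$. For $\|v\|_2\le2H$, Jensen's inequality gives
$$R(v)\ge c_1\,\omega\{\|v\|_2/(2H)\}\ge c_1\|v\|_2^2/(12H^2).$$

*(ii)* Let $\varepsilon_i$ be independent uniform signs. Symmetrization, the contraction principle (Ledoux and Talagrand, 1991, Theorem 4.12) and Hoeffding's lemma give
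$$\mathbb E\sup_{\|v\|_1\le1}\Big|\frac1m\sum_i|v^\top\xi_i|-\mathbb E|v^\top\xi_1|\Big|\le4\,\mathbb E\Big\|\frac1m\sum_i\varepsilon_i\xi_i\Big\|_\infty\le4\sqrt{\frac{2\log(2p)}m}.$$
Apply Markov's inequality and homogeneity in $v$. $\square$

**Proof of Proposition 3.** *(i)* We check (C.4) through Proposition 1.

For a log Gaussian Cox process, $\rho^{(k+1)}(\mathbf u,v)=\rho^{(k)}(\mathbf u)\rho(v)\exp\{\sum_ic(u_i,v)\}$. This gives (C.3) and (C.4), since $|e^x-1|\le C|x|$ on bounded sets.

For a Neyman–Scott process, $g(u,v)-1=\kappa^{-1}\int_{\mathbb R^d}k(u-y)k(v-y)\,dy$. This is bounded, and its integral over $|v-u|\ge t$ is at most $2\kappa^{-1}\int_{\{y\in\mathbb R^d:|y|\ge t/2\}}k$. Also,
$$\frac{\rho^{(3)}(u,v,x)-\rho^{(2)}(u,v)\rho(x)}{\rho(u)\rho(v)\rho(x)}=g(u,x)+g(v,x)-2+\frac1{\kappa^2}\int_{\mathbb R^d}k(u-y)k(v-y)k(x-y)\,dy.$$
The right side is nonnegative and bounded, and its integral in $x$ is at most $2/\kappa+\sup k/\kappa^2$.

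For a determinantal process, Hadamard's inequality gives (C.3). We have $|\gamma|=|J|^2$, and $d_D(X^!_{u,v},X)\le2$ by Appendix A.

Condition (C.5) holds for any Cox process, because conditioning on the driving field gives $\operatorname{Var}S(f)\ge\int f^2\rho$. For a determinantal process with spectrum in $[0,1-\epsilon]$, view $f$ as a multiplication operator. Then
$$\operatorname{Var}S(f)=\operatorname{tr}\{fJf(1-J)\}\ge\epsilon\operatorname{tr}(fJf)=\epsilon\int f^2\rho.$$

*(ii)* After subdividing the grid, we may assume that pixels have volume at most one. Let $N_i$ be the count in the part of pixel $i$ that lies in $D$. The coefficient $K$ is used only in (B.1). There $F(u,\cdot)$ now equals a function $F_i$ for all $u$ in pixel $i$. Hence
$$\mathbb E\|S(f)\|_q^2=\sum_i\operatorname{Cov}\{N_i,F_i(X)\},$$
and each $F_i$ is $A$-Lipschitz with $A=(q-1)p^{2/q}$.

Fix $i$ and order the pixels by increasing distance $d_{il}$ from pixel $i$. Let $D_l$ be the part of $D$ covered by the pixels from the $l$-th onwards. Then
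$$F_i(X)-F_i(\emptyset)=\sum_l\{F_i(X\cap D_l)-F_i(X\cap D_{l+1})\}.$$
The $l$-th term is bounded by $AN_l$, and it depends only on points at distance at least $d_{il}$ from pixel $i$. By Davydov's (1968) inequality, its covariance with $N_i$ is at most
$$8A\,\alpha_{2,\infty}(d_{il})^{t/(2+t)}\,\|N_i\|_{2+t}\|N_l\|_{2+t},$$
where the mixing coefficient is replaced by $1$ when $d_{il}<1$. The sum over $l$ is at most a constant times $A$, because $\tilde t\,t/(2+t)>d$. So (B.1) holds with $K\mu$ replaced by a constant times the number of pixels. The rest of Appendix B is unchanged. $\square$
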